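\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\li}{li}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A short proof of the mean square bound for Hooley's Delta function twisted by two characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a pair $\bchi=(\chi_1,\chi_2)$ of Dirichlet characters, let $\Delta_3(n,\bchi)$ be the largest modulus of a sum of $\chi_1(d_1)\chi_2(d_2)$ over $d_1d_2\mid n$, with each $\log d_j$ confined to an interval of length at most $1$. Lartaux bounded the weighted mean square of this function when $\chi_1$, $\chi_2$ and $\chi_1\overline{\chi_2}$ are non-principal. We give a short, self-contained proof of his theorem, with a slightly smaller secondary factor. A greedy descent through the prime factors of $n$ and a union bound replace the high moments and the differential inequalities.
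\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Notation and statement of the theorem}

Hooley's function \cite{H},
\[
\Delta(n):=\max_{u\in\R}\#\{d\mid n:\ \e^u<d\le \e^{u+1}\},
\]
measures how closely the divisors of $n$ cluster. Its mean value up to $x$ is $(\log x)^{o(1)}$, and so is that of its analogues $\Delta_r$ in several variables \cite{T,HT}. For $\Delta$ itself, a power of $\log\log x$ is now known to suffice \cite{KT,BT3}. La Bret\`eche and Tenenbaum \cite{BT1} weighted the divisors by a character and obtained square-root cancellation on average. Lartaux \cite{L1} then treated two characters $\bchi=(\chi_1,\chi_2)$, through the function
\[
\Delta_3(n,\bchi):=\sup_{\substack{(u_1,u_2)\in\R^2\\ (v_1,v_2)\in[0,1]^2}}
\Big|\sum_{\substack{d_1d_2\mid n\\ \e^{u_j}<d_j\le \e^{u_j+v_j}}}\chi_1(d_1)\chi_2(d_2)\Big|.
\]

The weights are those of \cite{L1}. Let $A,c>0$ and $0<\eta<1$. The class $\mathcal M_A(\bchi,c,\eta)$ consists of the multiplicative functions $g\ge0$ such that $g(p^\nu)\le A^\nu$, $g(n)\ll_\varepsilon n^\varepsilon$ for every $\varepsilon>0$, and, for some $y=y(g)>0$,
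\begin{align}
\sum_{p\le x}g(p)&=y\li(x)+O\big(x\e^{-2c(\log x)^\eta}\big),\label{pnt}\\
\sum_{\substack{p\le x\\ \chi(p)=\zeta}}g(p)&=\frac yr\li(x)+O\big(x\e^{-2c(\log x)^\eta}\big).\label{pntchi}
\end{align}
Here $\chi$ is any of $\chi_1$, $\chi_2$, $\chi_1\overline{\chi_2}$, its order is $r$, and $\zeta$ is any $r$-th root of unity. We write $\log_k$ for the $k$-fold iterated logarithm, and set
\[
\rho:=\frac1{2\pi}\int_{-\pi}^{\pi}\max\big(1,|1+\e^{it}|^2\big)\dd t-2=\frac{\sqrt3}{\pi}-\frac13,
\qquad \cE(x):=\e^{\sqrt{\log_2 3x}}.
\]

\begin{theorem}\label{main}
Suppose that $\chi_1$, $\chi_2$ and $\chi_1\overline{\chi_2}$ are non-principal. Let $g\in\mathcal M_A(\bchi,c,\eta)$ and $y=y(g)$. There is a constant $\alpha>0$ such that, for $x\ge16$,
\[
\sum_{n\le x}g(n)\Delta_3(n,\bchi)^2\ll x(\log x)^{\max\{y-1,\,(\rho+2)y-2,\,3y-3\}}\,\cE(x)^\alpha .
\]
In particular, the sum is $\ll x(\log x)^\rho\cE(x)^\alpha$ when $y=1$.
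\end{theorem}

The main theorem of \cite{L1} is this statement with $\mathcal L(x):=\e^{\sqrt{\log_2x\log_3x}}$ in place of $\cE(x)$. It follows from Theorem~\ref{main} because $\cE(x)\ll\mathcal L(x)$. Lartaux applies it in \cite{L2} to count ideals whose norm is a value of a binary cubic form.

The hypotheses of Theorem~\ref{main} are in force throughout. The constants $\alpha$ and $B$, which may change from line to line, and all implied constants depend at most on $g$, $\bchi$, $c$ and $\eta$ (we regard $A$ as chosen in terms of $g$). Let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$, let $\omega(n)$ be the number of prime factors, and let $\tau_3(n)$ count the solutions of $d_0d_1d_2=n$. For $x\ge2$, let $\cN(x)$ be the set of squarefree $n$ with $P(n)\le x$. Finally, put
\[
S(x;f):=\sum_{n\in\cN(x)}\frac{g(n)f(n)}n,\qquad
\lambda(\vartheta):=\log(3+|\vartheta|),\qquad
\beta:=\max\{3y-1,(\rho+2)y\}.
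\]

\subsection{Method of proof and earlier work}

The proof in \cite{L1} (we refer to the version of February 2021) replaces suprema by moments of large order, which it bounds through H\"older's inequality and nonlinear differential inequalities. This is done for three families of functions: $\Delta_3$, a maximum $\Delta^*$ over divisors, and sums $\Delta^{(k)}$ with polynomial weights.

We use the following argument instead. Removing the largest prime factor $p$ of $n$ splits a sum over a box into three sums over translated boxes. We keep the largest of the three and repeat. By Markov's inequality, the two discarded sums are small for most $p$, in terms of a mean square along a line. A union bound shows that, for all but a negligible set of integers, a suitably chosen descent meets only $O(\sqrt{\log_2x})$ primes at which this fails. Each of them costs a factor $3$. The outcome is Proposition~\ref{key}, which we apply once in dimension one and once in dimension two. The functions $\Delta^*$ and $\Delta^{(k)}$ are not needed.

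Several ingredients come from earlier work. The passage to mean squares along three families of lines, their Fourier transforms, and the constant $\rho$ are due to Lartaux. The use of Plancherel's formula, the removal of integers with two close divisors, and the type of prime sum in Lemma~\ref{primes} follow \cite{BT1,L1}. Adjoining one prime at a time and averaging over it goes back to Maier and Tenenbaum \cite{MT,T}, and working in $\cN(x)$ with the largest prime factor follows Koukoulopoulos and Tao \cite{KT}. Lemma~\ref{reduction} is the standard argument of \cite[Theorem 61]{HT}. A factor of the shape $\cE(x)^\alpha$ was obtained for the untwisted $\Delta$ in \cite{BT2}, by moments. Counting paths with many unlikely steps is a familiar device in probabilistic combinatorics, but we have not seen it applied to Delta functions.

The only results used without proof are the estimates of Chebyshev and Mertens, the divisor bound, and Plancherel's formula.

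\section{Preliminary lemmas}
\subsection{Reduction to squarefree integers}

\begin{lemma}\label{reduction}
For $x\ge2$, we have
\[
\sum_{n\le x}g(n)\Delta_3(n,\bchi)^2\ll\frac{x}{\log x}\,S\big(x;\Delta_3(\cdot,\bchi)^2\big).
\]
\end{lemma}

\begin{proof}
Put $f=g\Delta_3(\cdot,\bchi)^2$ and $\tilde g=g\tau_3^2$. If $(a,b)=1$, splitting each $d_j$ into a divisor of $a$ and a divisor of $b$ gives $\Delta_3(ab,\bchi)\le\tau_3(a)\Delta_3(b,\bchi)$. Hence $f(ab)\le\tilde g(a)f(b)$. Since $\tilde g(p)\le9A$ and $\tilde g(a)\ll a^{1/4}$, we have $\sum_{p^\nu\le t}\tilde g(p^\nu)\log p^\nu\ll t$. The inequality $\log x\le x/n+\sum_{p^\nu\|n}\log p^\nu$ now yields
\[
\log x\sum_{n\le x}f(n)\le x\sum_{n\le x}\frac{f(n)}n+\sum_{m\le x}f(m)\sum_{p^\nu\le x/m}\tilde g(p^\nu)\log p^\nu\ll x\sum_{n\le x}\frac{f(n)}n .
\]
Write $n=ab$ with $a$ squarefull, $b$ squarefree and $(a,b)=1$. The sum of $\tilde g(a)/a$ over squarefull $a$ converges, and the lemma follows.
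\end{proof}

\subsection{Sums over primes}

Let $\chi_0$ be the constant function $1$. The six characters $\chi_j\overline{\chi_h}$, with $j\ne h$ in $\{0,1,2\}$, are non-principal and satisfy \eqref{pntchi}.

\begin{lemma}\label{primes}
Let $\chi$ be one of these characters. For $2\le z\le x$ and $\vartheta\in\R$, we have
\begin{align}
\sum_{z<p\le x}\frac{g(p)}p&=y\log\frac{\log x}{\log z}+O(1),\label{p1}\\
\sum_{z<p\le x}\frac{g(p)}p\chi(p)p^{i\vartheta}&\ll\log\lambda(\vartheta),\label{p2}\\
\sum_{z<p\le x}\frac{g(p)}p\max\big(1,|1+\chi(p)p^{i\vartheta}|^2\big)&\le 3y\log\frac{\log x}{\log z}+O\big(\log\lambda(\vartheta)\big).\label{p3}
\end{align}
If $|\vartheta|\log z\ge1$, the coefficient $3y$ in \eqref{p3} may be replaced by $(\rho+2)y$.
\end{lemma}

\begin{proof}
Let $r\ge2$ be the order of $\chi$. For a fixed Lipschitz function $\varphi$ on the closed unit disc, we claim that
\begin{equation}\label{phi}
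\sum_{z<p\le x}\frac{g(p)}p\varphi\big(\chi(p)p^{i\vartheta}\big)=\frac yr\sum_{\zeta^r=1}\int_{\log z}^{\log x}\varphi(\zeta\e^{i\vartheta t})\frac{\dd t}t+O\big(\log\lambda(\vartheta)\big).
\end{equation}
Put $t_0=1+(\lambda(\vartheta)/c)^{1/\eta}$. The ranges $\log p\le t_0$ and $t\le t_0$ contribute $O(\log\lambda(\vartheta))$, and the primes with $\chi(p)=0$ contribute $O(1)$. Sort the other primes by the value $\zeta=\chi(p)$ and apply partial summation to \eqref{pntchi}. The derivative of $s\mapsto\varphi(\zeta s^{i\vartheta})/s$ is $O((1+|\vartheta|)/s^2)$, so the error is
\[
\ll1+(1+|\vartheta|)\int_{t_0}^\infty\e^{-2ct^\eta}\dd t\ll1 .
\]
This proves \eqref{phi}.

The choices $\varphi=1$, with $\vartheta=0$, and $\varphi(\xi)=\xi$ give \eqref{p1} and \eqref{p2}. For $\varphi(\xi)=\max(1,|1+\xi|^2)$ we have $\varphi(\xi)\le3+2\Re\xi$, which gives \eqref{p3}. Moreover, $t\mapsto\varphi(\zeta\e^{i\vartheta t})-(\rho+2)$ has a primitive that is $O(1/|\vartheta|)$. Integrating by parts, each integral in \eqref{phi} equals $(\rho+2)\log(\log x/\log z)+O(1/(|\vartheta|\log z))$.
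\end{proof}

\subsection{Bounding a supremum by integrals along lines}

Let $k\in\{1,2\}$. Put $e_0=0$, and let $e_1,\dots,e_k$ be the standard basis of $\R^k$. A \emph{direction} is a vector $e_j-e_h$ with $j\ne h$. A \emph{box} is a product of $k$ intervals $(u,u']$ with $0<u'-u\le1$. Identifying a box with its $2k$ endpoints, we give the set of boxes Lebesgue measure. This measure is invariant under translation, and the boxes containing $0$ have total measure at most $1$.

For each prime $p$, let $a_0(p),\dots,a_k(p)$ be complex numbers with $\sum_j|a_j(p)|\le3$. For squarefree $n$, define a complex measure $F_n$ on $\R^k$ by taking $F_1$ to be the unit mass at $0$, and
\begin{equation}\label{rec}
F_{mp}(I)=\sum_{j=0}^ka_j(p)F_m(I-e_j\log p)\qquad(p>P(m)).
\end{equation}
Then $F_n$ is carried by the points $(\log d_1,\dots,\log d_k)$ with $d_1\cdots d_k\mid n$, and its total variation is at most $3^{\omega(n)}$. With $I$ ranging over boxes and $v$ over directions, put
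\begin{gather*}
D(n):=\sup_I|F_n(I)|,\qquad V(n):=\sup_{I,v}\int_\R|F_n(I+tv)|^2\dd t,\\
w(n):=\prod_{p\mid n}\max_j|a_j(p)|^2,\qquad W(n):=V(n)+9^{\omega(n)}\e^{-c(\log P(n))^\eta}.
\end{gather*}
All estimates in this subsection are uniform in the coefficients $a_j(p)$.

\begin{lemma}\label{line}
For every squarefree $m$, box $I$ and direction $v$, we have
\[
\sum_{p>P(m)}\frac{g(p)\log p}p\,|F_m(I+v\log p)|^2\ll W(m).
\]
Moreover, $S(z;W)\ll S(z;V)$ for $z\ge2$.
\end{lemma}

\begin{proof}
Put $T=\log P(m)$. For any interval $J\subset(T,\infty)$ of length at most $1$, partial summation in \eqref{pnt} gives
\[
\sum_{\log p\in J}\frac{g(p)\log p}p=y|J|+O\big(\e^{-cT^\eta}\big).
\]
On expanding the square, $t\mapsto|F_m(I+tv)|^2$ becomes a linear combination of indicators of intervals of length at most $1$, with coefficients of total modulus at most $9^{\omega(m)}$. The sum in the lemma therefore equals
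\[
y\int_T^\infty|F_m(I+tv)|^2\dd t+O\big(9^{\omega(m)}\e^{-cT^\eta}\big)\ll W(m).
\]
Next, sorting the integers by their largest prime factor and using \eqref{p1}, we get
\[
S(z;W-V)\ll1+\sum_p\frac{(\log p)^{9y}}{p}\e^{-c(\log p)^\eta}\ll1 .
\]
Since $S(z;V)\ge V(1)=1$, the second assertion follows.
\end{proof}

\begin{proposition}\label{key}
For $x\ge2$, we have
\[
S(x;D^2)\ll\cE(x)^\alpha\sup_{2\le z\le x}\frac{S(z;V)}{\log z}\,\Pi(z),
\quad\text{where}\quad
\Pi(z):=\exp\Big(\sum_{z<p\le x}\frac{g(p)w(p)}p\Big).
\]
\end{proposition}

\begin{proof}
Let $K\ge2$ be a constant, to be fixed in Step 3, and put
\[
q:=\big\lceil K\sqrt{\log_23x}\,\big\rceil,\qquad \delta:=\e^{-q^2}\le\tfrac14,\qquad \Lambda:=\sum_{p\le x}\frac{g(p)}p\ll\log_23x .
\]

\emph{Step 1: bad primes are rare.} For a squarefree $m$, a box $I$, an index $j$ and a prime $p>P(m)$, let
\[
Y(m,I,j,p):=\sum_{h\ne j}\big|F_m\big(I+(e_j-e_h)\log p\big)\big| .
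\]
By Lemma~\ref{line}, there is a constant $C\ge1$ such that the sum of $Y^2g(p)(\log p)/p$ over $p>P(m)$ is at most $CW(m)$. Put $R=54C\e^{5q}$, and call $p$ \emph{bad for} $(m,I,j)$ if $p>P(m)$ and $Y^2>RW(m)/\log p$. Then
\begin{equation}\label{markov}
\sum_{p\text{ bad for }(m,I,j)}\frac{g(p)}p\le\frac CR=\frac{\e^{-5q}}{54}.
\end{equation}

\emph{Step 2: few paths have $q$ bad steps.} Write $n\in\cN(x)$ as $p_1\cdots p_\ell$ with $p_1<\dots<p_\ell$, and put $n_s=p_1\cdots p_s$. A \emph{path} for $n$ consists of a box $I_0$ containing $0$ and a word $(j_1,\dots,j_\ell)\in\{0,\dots,k\}^\ell$. It visits the boxes
\[
I_s:=I_{s-1}+e_{j_s}\log p_s\qquad(1\le s\le\ell)
\]
and ends at $I_\ell$. Its step $s$ is \emph{bad} if $p_s$ is bad for $(n_{s-1},I_{s-1},j_s)$. Given $I_0$ and the word, this depends only on $p_1,\dots,p_s$. Let $b(n)$ be the measure of the set of boxes at which some path with at least $q$ bad steps ends.

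Fix $\ell\ge q$, the box $I_0$, the word, and a set $Q\subset\{1,\dots,\ell\}$ of size $q$. Consider the sum of $g(n)/n$ over those $n\in\cN(x)$ with $\omega(n)=\ell$ for which all steps in $Q$ are bad. Hold fixed the primes $p_s$ with $s\notin Q$, and sum over the others by \eqref{markov}, in decreasing order of $s$. Then sum over the $\ell-q$ fixed primes, which form an increasing sequence. The result is at most
\[
\Big(\frac{\e^{-5q}}{54}\Big)^q\frac{\Lambda^{\ell-q}}{(\ell-q)!}.
\]
There are at most $3^\ell$ words and $2^\ell$ sets $Q$. For given $n$ and a given word, $I_0\mapsto I_\ell$ is a translation. Integrating over $I_0$, we obtain
\begin{equation}\label{union}
S(x;9^\omega b)\le\sum_{\ell\ge q}54^\ell\Big(\frac{\e^{-5q}}{54}\Big)^q\frac{\Lambda^{\ell-q}}{(\ell-q)!}=\delta^5\e^{54\Lambda}.
\end{equation}

\emph{Step 3: exceptional integers.} Call $n\in\cN(x)$ \emph{exceptional} if
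\begin{itemize}
\item[(a)] $b(n)\ge\delta^4$, or
\item[(b)] $\omega(n)>q^2$, or
\item[(c)] $n$ has divisors $d,d'$ with $d<d'\le d\e^\delta$.
\end{itemize}
We bound their contribution to $S(x;D^2)$ using $D(n)^2\le9^{\omega(n)}$. By \eqref{union}, case (a) contributes at most $\delta\e^{54\Lambda}$. Case (b) contributes at most $\delta S(x;(9\e)^\omega)\le\delta\e^{9\e\Lambda}$. In case (c) we may take $d,d'$ coprime, so that $n=mdd'$. Since $\sum_{d<d'\le d\e^\delta}1/d'\le\delta$, the sum of $1/n$ over such $n$ is $\ll\delta(\log x)^2$. By the Cauchy--Schwarz inequality, they contribute
\[
\ll\delta^{1/2}\log x\prod_{p\le x}\Big(1+\frac{81A^2}p\Big)^{1/2}.
\]
The total is $\ll\delta^{1/2}(\log3x)^B$ with $B$ independent of $K$. We fix $K$ with $K^2\ge2B$, so that this is $O(1)$.

\emph{Step 4: the greedy descent.} Let $n$ be non-exceptional, with $D(n)>0$. Halving the sides of an extremal box gives a box with sides at most $1/2$ on which $|F_n|\ge D(n)/4$. As (c) fails, each of its $2k$ endpoints can vary in an interval of length $\delta$ without changing the set of atoms of $F_n$ in the box. The sides remain at most $1/2+2\delta\le1$. Thus the boxes $I$ with $|F_n(I)|\ge D(n)/4$ have measure at least $\delta^4>b(n)$. Choose one at which no path with $q$ or more bad steps ends, and call it $I_\ell$.

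For $s=\ell,\dots,1$ in turn, let $j_s$ be an index $j$ maximising $|F_{n_{s-1}}(I_s-e_j\log p_s)|$, and put $I_{s-1}=I_s-e_{j_s}\log p_s$. Write $X_s=|F_{n_s}(I_s)|$ and $Y_s=Y(n_{s-1},I_{s-1},j_s,p_s)$. By \eqref{rec} and the choice of $j_s$,
\[
X_s\le\sqrt{w(p_s)}\,(X_{s-1}+Y_s),\qquad Y_s\le2X_{s-1}.
\]
Since $X_\ell>0$, we have $X_0>0$. This means that $0\in I_0$ and $X_0=1$. We have therefore built a path ending at $I_\ell$, and it has fewer than $q$ bad steps. At a bad step we use $X_{s-1}+Y_s\le3X_{s-1}$, and at any other step we use $Y_s^2\le RW(n_{s-1})/\log p_s$. By induction,
\[
\frac{D(n)}4\le X_\ell\le3^q\bigg(\sqrt{w(n)}+\sum_{s=1}^\ell\sqrt{\frac{R\,W(n_{s-1})\,w(n/n_{s-1})}{\log p_s}}\,\bigg).
\]
As $\ell\le q^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pointwise}
D(n)^2\le\e^{O(q)}\bigg(w(n)+\sum_{s=1}^\ell\frac{W(n_{s-1})\,w(n/n_{s-1})}{\log p_s}\bigg).
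\end{equation}

\emph{Step 5: summation.} Multiply \eqref{pointwise} by $g(n)/n$ and sum. In the term of index $s$, write $n=mpm'$ with $m=n_{s-1}$ and $p=p_s$. The sum of $g(m')w(m')/m'$ is at most $\Pi(p)$. Together with Step 3, this gives
\[
S(x;D^2)\ll\e^{O(q)}\bigg(\Pi(1)+\sum_{p\le x}\frac{g(p)w(p)}p\,\frac{S(p;W)}{\log p}\,\Pi(p)\bigg).
\]
Now $S(p;W)\ll S(p;V)$ by Lemma~\ref{line}, while $\Pi(1)\ll S(2;V)\Pi(2)$ and $\sum_{p\le x}g(p)w(p)/p\le9\Lambda\ll q^2$. Since $\e^{O(q)}\ll\cE(x)^\alpha$, the proposition follows.
\end{proof}

\section{Estimate of $V(n)$}

From now on $F_n$, $D$, $V$ and $w$ refer to the choice $k=2$, $a_j(p)=\chi_j(p)$. Thus $F_n$ places the mass $\chi_1(d_1)\chi_2(d_2)$ at $(\log d_1,\log d_2)$ for each factorisation $n=d_0d_1d_2$. We have $D(n)=\Delta_3(n,\bchi)$ and $w=1$. This section proves the following bound.

\begin{theorem}\label{lines}
For $x\ge2$, we have $S(x;V)\ll(\log x)^\beta\cE(x)^\alpha$.
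\end{theorem}

\subsection{Estimate of $\Delta_{j,l}(n,\vartheta)$}

For distinct $j,l\in\{0,1,2\}$ and squarefree $n$, put
\[
\Delta_{j,l}(n,\vartheta):=\sup_J\Big|\sum_{\substack{d_0d_1d_2=n\\ \log d_l\in J}}\chi_1(d_1)\chi_2(d_2)d_j^{i\vartheta}\Big|,
\]
where $J$ ranges over the boxes of $\R$. Intervals $[u,u')$ give the same supremum, by a small translation.

\begin{proposition}\label{oneD}
For $x\ge2$ and $\vartheta\ne0$, we have
\[
S\big(x;\Delta_{j,l}(\cdot,\vartheta)^2\big)\ll(\log x)^\beta\cE(x)^\alpha\lambda(\vartheta)^B\min\big(\log x,\,1+1/|\vartheta|\big).
\]
\end{proposition}

\begin{proof}
Let $h$ be the third index. Then $\Delta_{j,l}(\cdot,\vartheta)$ is the function $D$ attached to
\[
k=1,\qquad a_0(p)=\chi_h(p)+\chi_j(p)p^{i\vartheta},\qquad a_1(p)=\chi_l(p).
\]
Denote the corresponding $V$, $w$, $\Pi$ by $V_\vartheta$, $w_\vartheta$, $\Pi_\vartheta$. Plancherel's formula gives
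\[
V_\vartheta(n)\ll\int_\R\prod_{p\mid n}\big|\chi_h(p)+\chi_j(p)p^{i\vartheta}+\chi_l(p)p^{i\xi}\big|^2\frac{\dd\xi}{1+\xi^2}.
\]
The factor at $p$ is at most
\[
3+2\Re\big(\chi_j\overline{\chi_h}(p)p^{i\vartheta}+\chi_l\overline{\chi_h}(p)p^{i\xi}+\chi_j\overline{\chi_l}(p)p^{i(\vartheta-\xi)}\big).
\]
Let $2\le z\le x$, $Z=\log z$ and $L=\log x$. Summing over $n\in\cN(z)$ under the integral, and using \eqref{p1}, \eqref{p2} and $\lambda(\vartheta-\xi)\le2\lambda(\vartheta)\lambda(\xi)$, we find
\[
S(z;V_\vartheta)\ll Z^{3y}\lambda(\vartheta)^B .
\]

For all $p$ not dividing the moduli, $w_\vartheta(p)=\max(1,|1+\chi_j\overline{\chi_h}(p)p^{i\vartheta}|^2)$. Let $U$ be the point of $[Z,L]$ nearest to $1/|\vartheta|$. If $U<L$, then $|\vartheta|U\ge1$. Applying Lemma~\ref{primes} on $(z,\e^U]$ and on $(\e^U,x]$, we get
\[
\Pi_\vartheta(z)\ll\lambda(\vartheta)^B(U/Z)^{3y}(L/U)^{(\rho+2)y}.
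\]
Consequently,
\[
\frac{S(z;V_\vartheta)}{Z}\,\Pi_\vartheta(z)\ll\lambda(\vartheta)^B\,\frac UZ\,U^{3y-1}\Big(\frac LU\Big)^{(\rho+2)y}\ll\lambda(\vartheta)^B\,\frac UZ\,L^\beta .
\]
Since $U/Z\ll\min(L,1+1/|\vartheta|)$, Proposition~\ref{key} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{lines}}

Fix a squarefree $n$, a box $I=J_1\times J_2$ and a direction $v$. We claim that
\begin{equation}\label{fourier}
G(\vartheta):=\int_\R F_n(I+tv)\e^{i\vartheta t}\dd t\ll\frac1{1+|\vartheta|}\sum_{j\ne l}\sum_\pm\Delta_{j,l}(n,\pm\vartheta).
\end{equation}
By symmetry, it suffices to treat $v=e_1$ and $v=e_1-e_2$. The sums below run over $d_0d_1d_2=n$, and in each term we substitute $s=\log d_1-t$.

For $v=e_1$, we obtain
\[
G(\vartheta)=\int_{J_1}\e^{-i\vartheta s}\dd s\sum_{\log d_2\in J_2}\chi_1(d_1)\chi_2(d_2)d_1^{i\vartheta}\ll\frac{\Delta_{1,2}(n,\vartheta)}{1+|\vartheta|}.
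\]

For $v=e_1-e_2$, we obtain
\[
G(\vartheta)=\int_{J_1}\e^{-i\vartheta s}H(s)\dd s,\qquad
H(s):=\sum_{\log(d_1d_2)\in s+J_2}\chi_1(d_1)\chi_2(d_2)d_1^{i\vartheta}.
\]
As $d_1d_2=n/d_0$, the condition of summation confines $\log d_0$ to an interval of length at most $1$. So $|H(s)|$ and $|G(\vartheta)|$ are at most $\Delta_{1,0}(n,\vartheta)$, which settles the case $|\vartheta|\le1$.

For $|\vartheta|>1$ we integrate by parts. Write $J_2=(u,u']$. The step function $H$ is right-continuous. Each term enters it at $s=\log(d_1d_2)-u'$ and leaves at $s=\log(d_1d_2)-u$. Hence
\[
\int_{J_1}\e^{-i\vartheta s}\dd H(s)=\Sigma(u')-\Sigma(u),\qquad
\Sigma(t):=\e^{i\vartheta t}\!\!\sum_{\log(d_1d_2)\in t+J_1}\!\!\chi_1(d_1)\chi_2(d_2)d_2^{-i\vartheta}.
\]
We have $|\Sigma(t)|\le\Delta_{2,0}(n,-\vartheta)$. Including the two boundary terms, we get
\[
|\vartheta G(\vartheta)|\le2\Delta_{1,0}(n,\vartheta)+2\Delta_{2,0}(n,-\vartheta).
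\]
This proves \eqref{fourier}.

The right-hand side of \eqref{fourier} does not depend on $I$ or $v$, so Plancherel's formula gives
\[
V(n)\ll\sum_{j\ne l}\int_\R\Delta_{j,l}(n,\vartheta)^2\frac{\dd\vartheta}{1+\vartheta^2}.
\]
Theorem~\ref{lines} now follows from Proposition~\ref{oneD}, because
\[
\int_\R\min\big(\log x,1+1/|\vartheta|\big)\frac{\lambda(\vartheta)^B}{1+\vartheta^2}\dd\vartheta\ll\log_23x\ll\cE(x).\tag*{$\square$}
\]

\section{Proof of Theorem \ref{main}}

Apply Proposition~\ref{key} with $k=2$ and $a_j(p)=\chi_j(p)$. Since $w=1$, estimate \eqref{p1} gives $\Pi(z)\ll(\log x/\log z)^y$. By Theorem~\ref{lines},
\[
S\big(x;\Delta_3(\cdot,\bchi)^2\big)\ll\cE(x)^\alpha\sup_{2\le z\le x}(\log z)^{\beta-1}\Big(\frac{\log x}{\log z}\Big)^y\ll\cE(x)^\alpha(\log x)^{\max\{y,\,\beta-1\}} .
\]
Lemma~\ref{reduction} then yields
\[
\sum_{n\le x}g(n)\Delta_3(n,\bchi)^2\ll x(\log x)^{\max\{y-1,\,\beta-2\}}\cE(x)^\alpha .
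\]
As $\beta-2=\max\{(\rho+2)y-2,\,3y-3\}$, this is the required bound.\hfill$\square$

\end{document}
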